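# An enquiry into the saturation value of the correlation exponent in the Correlation Dimension method

Claude

*Autonomous unpublished manuscript*

## Abstract

The correlation exponent of the monthly total ozone record of Arosa has been reported to saturate at 1, and this has been read as chaos governed by one variable. This paper determines when a saturation value is the true dimension, assuming an unlimited noise-free record. For smooth systems with countably many short periodic orbits, a necessary and sufficient condition is proved for almost every observable to give the correct exponent for every measure. The condition compares the multiplicities of the multipliers of each short orbit with its period. When it fails, the error can be arbitrarily large. For a product of cat maps in dimension $d$, the exponent is computed exactly and saturates near $2\sqrt{2d}$ for large $d$. In every dimension $d\ge3$ there are ergodic flows, with positive or with zero entropy, for which it saturates at exactly 1. For seasonally forced systems, a sharp threshold is found below which the saturation value is reliable.

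## 1. Introduction

An atmospheric record usually follows one quantity in a system that has many. The method of Grassberger and Procaccia [1] tries to count the active variables from such a record. It forms vectors of $m$ delayed values, computes their correlation exponent, and raises $m$ until the exponent saturates. Bandyopadhyay and Chattopadhyay (2006) [2] applied it to 480 monthly means of total ozone over Arosa, with a delay of four months. They found saturation at the value 1, and inferred low dimensional chaos with one dominant variable.

Serial correlation [3], coloured noise [4] and short records [5] are known to produce spurious saturation. The question here is whether saturation can mislead even when the record is deterministic, exact and unlimited.

The embedding theorems of Takens [6] and of Sauer, Yorke and Casdagli [7] exclude this when $m$ exceeds twice the dimension of the attractor and the short periodic orbits satisfy suitable conditions, including distinct multipliers. Ding, Grebogi, Ott, Sauer and Yorke (1993) [8] and Sauer and Yorke (1997) [9] went further. Under conditions on periodic orbits, they assert that almost every observable gives the true correlation dimension $D$ as soon as $m\ge D$. More recently, Barański, Gutman and Śpiewak [10] proved a projection theorem for local dimensions under delay maps, and Śpiewak [11] proved regularity of these maps at almost every point. Such almost-everywhere statements do not determine the correlation dimension, which is sensitive to isolated singularities, as Ott, Withers and Yorke [12] observed for changes of coordinates.

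The present paper gives three main results.

- Theorem 1 identifies the exact condition on periodic orbits for the exponent to be $\min(m,D)$ for every measure. It allows repeated multipliers, Jordan blocks and non-invertible maps.
- Theorem 2 computes a false saturation value exactly, for a linear Anosov map with its invariant volume.
- Theorem 3 produces the saturation value 1 in any dimension $d\ge3$, for maps with a single periodic point. Hence no hypothesis that only limits the number of periodic points can guarantee the correct value.

I have not compared the hypotheses of [8, 9] with those of Theorem 1 in detail, and I claim no novelty for its sufficiency half in the cases they cover. To my knowledge, the exact criterion and Theorems 2 and 3 are new.

Several tools are borrowed. Polynomial perturbations come from [7], and averaging under a transversality condition from [13, 14]. The eigenvector test is that of linear control theory [15]. Slowing a system down at a fixed point is an idea of Katok [16].

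## 2 Methodology

### 2.1 Correlation dimension method

Let $M\subset\mathbb R^N$ be a smooth $d$-dimensional submanifold without boundary. Let $T:M\to M$ be a smooth local diffeomorphism, which advances the state by one delay time. An observable $h:M\to\mathbb R$, smooth unless stated otherwise, gives the delay map

$$\phi_h(x)=\big(h(x),h(Tx),\dots,h(T^{m-1}x)\big).$$

For a probability measure $\mu$ on $M$, write $\mu_{h,m}$ for its image under $\phi_h$. All measures are Borel and compactly supported. For a finite measure $\nu$, put

$$C_\nu(l)=(\nu\times\nu)\{(x,y):|x-y|<l\},$$

$$\underline D(\nu)=\liminf_{l\to0}\frac{\log C_\nu(l)}{\log l},\qquad \overline D(\nu)=\limsup_{l\to0}\frac{\log C_\nu(l)}{\log l}.$$

When the two agree, their common value is the correlation dimension $D(\nu)$. If $\mu$ is ergodic for the sampled dynamics, the correlation sum of almost every record converges to $C_{\mu_{h,m}}(l)$ at its continuity points [17]. Thus $D(\mu_{h,m})$ is the correlation exponent of an unlimited record.

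"Almost every observable" is meant in the sense of prevalence [18]. There is a finite-dimensional space $V$ of smooth functions such that, for every observable $h_0$, the assertion holds for $h_0+\alpha$ for Lebesgue almost every $\alpha\in V$. With $h_0$ fixed, write $\phi_\alpha$ for $\phi_{h_0+\alpha}$. For a ball $B\subset V$, put

$$W_B(x,y;l)=\operatorname{Leb}\{\alpha\in B:|\phi_\alpha(x)-\phi_\alpha(y)|<l\}.$$

The space $V$ will always contain the polynomials on $\mathbb R^N$ of degree at most $2m-1$. Their gradients can be prescribed freely at any $m$ or fewer distinct points $a_i$, by combining the polynomials $\langle b,x-a_i\rangle\prod_{k\ne i}|x-a_k|^2$. The letter $c$ denotes positive constants that do not depend on $l$, $r$, $x$ or $y$.

**Lemma 1.** Let $\nu$ be a finite measure on $\mathbb R^m$.

(a) If a set of mass $w$ is covered by $n$ Borel sets of diameter less than $l$, then $C_\nu(l)\ge w^2/n$.

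(b) $\overline D(\nu)\le m$, and a Lipschitz map increases neither $\underline D$ nor $\overline D$.

(c) If $\nu\le\nu_1+\dots+\nu_J$, then $C_\nu(l)\le c_mJ\sum_iC_{\nu_i}(l)$.

*Proof.* For (a), make the sets disjoint and apply the Cauchy–Schwarz inequality. Part (b) follows from (a) and the definitions.

For (c), let $Q$ run over a grid of half-open cubes of side $l/\sqrt m$. Each cube is within distance $l$ of boundedly many others, so

$$\sum_Q\nu(Q)^2\le C_\nu(l)\le c_m\sum_Q\nu(Q)^2. \tag{1}$$

Now use $\nu(Q)^2\le J\sum_i\nu_i(Q)^2$. ∎

The next lemma allows distant pairs of states to be ignored, even when the delay map brings them together.

**Lemma 2.** Fix $s>0$. Suppose that for almost every $\alpha_0\in V$ and every $x_0\in\operatorname{supp}\mu$ there are a ball $B$ centred at $\alpha_0$ and finitely many Borel sets $U$, together covering a neighbourhood of $x_0$, such that

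$$\iint_{U\times U}W_B(x,y;l)\,d\mu(x)\,d\mu(y)\le c\,l^s\qquad(0<l<1). \tag{2}$$

Then $\underline D(\mu_{h_0+\alpha,m})\ge s$ for almost every $\alpha$.

*Proof.* Fix such an $\alpha_0$. Cover the support by finitely many of the neighbourhoods, and let $B$ be the smallest of their balls. Write $C_\alpha$ for the correlation integral of $\mu_{h_0+\alpha,m}$. Lemma 1(c) and Fubini's theorem give $\int_BC_\alpha(l)\,d\alpha\le c\,l^s$.

For $s'<s$, the series $\sum_k2^{ks'}C_\alpha(2^{-k})$ is therefore finite for almost every $\alpha\in B$. Since $C_\alpha$ is monotone, the lower dimension is then at least $s'$. Countably many such balls cover almost all of $V$. ∎

### 2.2 Implementation procedure

#### 2.2.1 The exact condition for a correct exponent

The multipliers of a point $q$ of least period $p$ are the eigenvalues of $D_qT^p$. The geometric multiplicity of a multiplier is the complex dimension of its eigenspace.

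**Condition $(H_m)$.** At every periodic point, of least period $p$:

- if $p<m$, every real multiplier has geometric multiplicity at most $p$;
- if $2p<m$, every non-real multiplier has geometric multiplicity at most $p$.

**Theorem 1.** Suppose that $T$ has at most countably many periodic points of period less than $m$. Then $(H_m)$ holds if and only if, for every probability measure $\mu$, almost every observable satisfies

$$\underline D(\mu_{h,m})=\min\{m,\underline D(\mu)\}.$$

If $(H_m)$ holds and $D(\mu)$ exists, then $D(\mu_{h,m})$ exists and equals $\min\{m,D(\mu)\}$ for almost every observable.

If $(H_m)$ fails, there is a measure $\mu$ with $D(\mu)=k\le m$ such that $\overline D(\mu_{h,m})\le k-\frac12$ for every $C^2$ observable.

*Proof of sufficiency.* For a unit tangent vector $v$ at $x$, put $x_j=T^jx$ and $v_j=D_xT^jv\neq0$. Call $(x,v)$ *degenerate* if, for some point $z$, the vectors $v_j$ with $0\le j<m$ and $x_j=z$ are linearly dependent. If $(x,v)$ is not degenerate, interpolation of gradients shows that

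$$V\ni g\mapsto\big(D_{x_j}g\,(v_j)\big)_{0\le j<m}\in\mathbb R^m\quad\text{is onto.} \tag{3}$$

*Step 1. For almost every $h$, $D_x\phi_h(v)\neq0$ at all degenerate pairs.*

Suppose that $(x,v)$ is degenerate at $z$ and $D_x\phi_h(v)=0$. The point $z$ occurs at least twice among $x_0,\dots,x_{m-1}$, so it is periodic, with least period $p<m$.

Let $t$ be its first occurrence and put $A=D_zT^p$. Let $Y$ be the span of all the vectors $A^av_t$, $a\ge0$, and put $\kappa=\dim Y$. Then $v_t,\dots,A^{\kappa-1}v_t$ is a basis of $Y$. The assumed dependence forces $t+\kappa p\le m-1$.

Put $\xi_i=D_z(h\circ T^i)$ for $0\le i<p$. For $a<\kappa$, the number $\xi_i(A^av_t)$ is coordinate $t+ap+i$ of $D_x\phi_h(v)$, and so is zero. Hence every $\xi_i$ vanishes on $Y$.

The complexification of $Y$ contains an eigenvector of $A$, with eigenvalue $\rho$ say. If $\rho$ is not real, then $\kappa\ge2$ and so $2p<m$. In both cases $(H_m)$ shows that the eigenspace $E_\rho$ has dimension $e\le p$. We have found a common non-zero null vector of $\xi_0,\dots,\xi_{p-1}$ in $E_\rho$.

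For fixed $z$ and $\rho$, this happens only for a null set of $\alpha$. Indeed, the affine map $\alpha\mapsto(\xi_0,\dots,\xi_{p-1})$ is onto $(T_z^*M)^p$, by interpolation along the orbit of $z$. The determinant of $\xi_0,\dots,\xi_{e-1}$ on a basis of $E_\rho$ is a polynomial in these covectors. It is not identically zero, because real covectors span the complex dual of $E_\rho$. There are only countably many pairs $(z,\rho)$, so Step 1 follows.

*Step 2. Transversality.*

Fix $x_0$ and $\alpha_0$ such that $D_{x_0}\phi_{\alpha_0}(v)\ne0$ whenever $(x_0,v)$ is degenerate. Let $L_{x,y}$ be the linear part of the affine map $\alpha\mapsto\phi_\alpha(x)-\phi_\alpha(y)$, and let $\sigma(x,y)$ be its $m$-th singular value.

There are a neighbourhood $U$ of $x_0$, a ball $B$ centred at $\alpha_0$ and a number $\delta>0$ such that, for $\alpha\in B$ and distinct $x,y\in U$,

$$|\phi_\alpha(x)-\phi_\alpha(y)|<\delta|x-y|\ \Longrightarrow\ \sigma(x,y)\ge\delta|x-y|. \tag{4}$$

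Otherwise there are counterexamples with $x,y\to x_0$, $\alpha\to\alpha_0$ and $\delta\to0$. Along a subsequence, $(x-y)/|x-y|$ tends to a unit tangent vector $v$ at $x_0$, and difference quotients tend to derivatives. In the limit, $D_{x_0}\phi_{\alpha_0}(v)=0$ and the map (3) is not onto. Thus $(x_0,v)$ is degenerate, which contradicts the choice of $\alpha_0$.

*Step 3. Averaging.*

For distinct $x,y\in U$,

$$W_B(x,y;l)\le c\min\{1,(l/|x-y|)^m\}. \tag{5}$$

This is trivial if $l\ge\delta|x-y|$. If $l<\delta|x-y|$ and the set defining $W_B$ is not empty, then (4) gives $\sigma\ge\delta|x-y|$. The projection of that set onto $(\ker L_{x,y})^\perp$ lies in an $m$-dimensional ball of radius $l/\sigma$, which proves (5).

Let $0<s<\min\{m,\underline D(\mu)\}$. Summing over dyadic distances shows that $\iint|x-y|^{-s}d\mu\,d\mu<\infty$. By (5), $W_B\le c\,l^s|x-y|^{-s}$, so (2) holds. Lemma 2 now gives $\underline D(\mu_{h,m})\ge\min\{m,\underline D(\mu)\}$ for almost every $h$. Lemma 1(b) gives the matching upper bounds, both for $\underline D$ and, when $D(\mu)$ exists, for $\overline D$. ∎

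*Proof of necessity.* Let $(H_m)$ fail at a point $q$ of least period $p$, and put $A=D_qT^p$.

If the offending multiplier is real, put $k=p+1$ and let $E$ be its real eigenspace. Otherwise put $k=2p+1$ and let $E$ be the real invariant subspace formed from its eigenspace and the conjugate one. In both cases $k\le m$ and $\dim E\ge k$.

The rows of $D_q\phi_h$ have the form $\xi_iA^a$, where $\xi_i=D_q(h\circ T^i)$ and $0\le i<p$. On $E$, the map $A$ is scalar in the first case and satisfies a quadratic equation in the second. Therefore $D_q\phi_h$ has rank at most $k-1$ on $E$, for every $h$.

Let $\psi$ smoothly embed the closed unit ball of $\mathbb R^k$ in $M$, with $\psi(0)=q$ and $D_0\psi(\mathbb R^k)\subset E$. Let $\mu$ be the image under $\psi$ of the probability density proportional to $|u|^{-k/2}$.

In $\mathbb R^k$, boundedly many cubes of (1) lie within distance $l$ of the origin, and each has mass $O(l^{k/2})$. The squared masses of the other cubes add up to at most $c\,l^k\int_{l<|u|<2}|u|^{-k}du$. Thus $C_\mu(l)=O(l^k\log(1/l))$, and $D(\mu)=k$.

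The ball $|u|<r$ has mass $r^{k/2}$. By Taylor's theorem, its image under $\phi_h\circ\psi$ lies within $O(r^2)$ of a $(k-1)$-dimensional disc of radius $O(r)$. This image is covered by $O(r^{-(k-1)})$ sets of diameter less than $r^2$. Lemma 1(a) gives

$$C_{\mu_{h,m}}(r^2)\ge c\,r^{2k-1},$$

and so $\overline D(\mu_{h,m})\le k-\frac12$. ∎

On a surface, $(H_m)$ for $m\ge2$ says only that no fixed point has a scalar derivative. In any dimension, symmetry can force the condition to fail. Suppose that $T$ commutes with all permutations of $n\ge3$ identical subsystems. At a synchronous fixed point the derivative acts transversally as $n-1$ copies of one matrix, so $(H_3)$ fails.

The measure in the proof of necessity need not be invariant. The next two theorems concern invariant volume.

#### 2.2.2 A false saturation value, computed exactly

**Theorem 2.** Let $T$ be the product of $n$ copies of the cat map $\begin{pmatrix}2&1\\1&1\end{pmatrix}$, acting on the torus of dimension $d=2n$, and let $\mu$ be Lebesgue measure. Put

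$$P_d=\min_{K=2,3,\dots}\Big(K+\frac{2d-2}{K}\Big).$$

For every $m$ and almost every observable,

$$D(\mu_{h,m})=\min\{m,d,P_d\}.$$

The right side is an upper bound for $\overline D(\mu_{h,m})$ for every smooth observable.

Here $P_d<d$ exactly when $d\ge8$, and $P_d\sim2\sqrt{2d}$ (Table 01). For $d\geq 8$, the graph of exponent against embedding dimension is therefore exactly that of a correctly reconstructed system of dimension $P_d$.

*Proof.* Use linear coordinates $(u,w)\in\mathbb R^n\times\mathbb R^n$ in which $T(u,w)=(\Lambda u,\Lambda^{-1}w)$, where $\Lambda=(3+\sqrt5)/2$.

Give the monomial $u^aw^b$ the *weight* $k=|a|-|b|$. Composition with $T$ multiplies it by $\Lambda^k$. The least degree of a non-constant monomial of weight $k$ is $o(k)=|k|$ for $k\neq0$, and $o(0)=2$. For $K\ge2$,

$$\sum_{k:\,o(k)<K}\big(K-o(k)\big)=K(K-1)+(K-2)=K^2-2. \tag{6}$$

*Upper bound.* Put $e_k=(\Lambda^{kj})_{0\le j<m}$. For $|u|,|w|\le r$, Taylor's theorem gives

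$$\phi_h(u,w)=\phi_h(0)+\sum_{k:\,o(k)<K}H_k(u,w)\,e_k+O(r^K).$$

Here $H_k$ collects the non-constant terms of weight $k$ and degree less than $K$, so $H_k=O(r^{o(k)})$.

By (6), the image of this set of mass $c\,r^d$ is covered by $O(r^{-(K^2-2)})$ sets of diameter less than $r^K$. Lemma 1(a) gives

$$C_{\mu_{h,m}}(r^K)\ge c\,r^{2d+K^2-2}.$$

Hence $\overline D(\mu_{h,m})\le P_d$. The bounds $m$ and $d$ follow from Lemma 1(b).

*Lower bound.* For $n=1$ the multipliers are simple and $P_2=3$, so Theorem 1 applies. Let $n\ge2$ and fix $0<s<\min\{m,d,P_d\}$. We verify (2).

There are finitely many periodic points of period less than $m$. For each of them, and each monomial of degree between 1 and $m$ in coordinates centred there, add to $V$ a smooth function that equals the monomial near that point and vanishes near the others.

At any other point of the torus, the first $m$ points of the orbit are distinct and no vector is degenerate. Steps 2 and 3 above then give (2), since $s<\min\{m,d\}$.

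It remains to treat a point $q$ of least period $p<m$. Split a small neighbourhood of $q$ into its $2^d$ coordinate orthants. Let $x=(u,w)$ and $y=(u',w')$ lie in the same piece $U$, and let $B$ be any ball.

*(i) A product bound.* List the integers as

$$k_0,k_1,\dots=1,-1,2,-2,0,3,-3,4,-4,\dots$$

so that $o_j=o(k_j)$ is non-decreasing. Let $\Delta_k$ be the maximum of $|g(x)-g(y)|$ over the monomials $g$ of weight $k$ and degree $o(k)$.

For each $j<m$, take a monomial $g_j$ attaining $\Delta_{k_j}$, and use the element of $V$ that places it at $T^jq$. Adding $t_j$ times this element changes $\phi_\alpha(x)-\phi_\alpha(y)$ by $\pm t_j\Delta_{k_j}f_j$. The $i$-th entry of $f_j$ is $\Lambda^{k_ji}$ if $i\equiv j\pmod p$, and is zero otherwise.

The vectors $f_j$ form a basis of $\mathbb R^m$. Indeed, in each residue class they form, up to non-zero factors, a Vandermonde matrix with distinct nodes $\Lambda^{pk_j}$. With the other parameters fixed, the inequality $|\phi_\alpha(x)-\phi_\alpha(y)|<l$ therefore confines each $t_j$ to an interval of length $c\,l/\Delta_{k_j}$. There are finitely many choices of monomials, so Fubini's theorem gives, uniformly in $x$ and $y$,

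$$W_B\le c\prod_{j<m}\min\{1,l/\Delta_{k_j}\}.$$

The same holds with $-k_j$ in place of $k_j$. Take the geometric mean of the two bounds. For any $\theta_j\in[0,1]$ with $\sum_{j<m}\theta_j=s$, this gives

$$W_B\le c\,l^s\prod_{j<m}(\Delta_{k_j}\Delta_{-k_j})^{-\theta_j/2}. \tag{7}$$

*(ii) Choice of exponents.* Since $s<m$, we may take $(\theta_j)$ of the form $(1,\dots,1,\theta,0,\dots,0)$ with $0<\theta\le1$. Let $K$ be the value of $o_j$ at the last non-zero entry. Then

$$\sum_j\theta_jo_j<2d. \tag{8}$$

If $K=1$, the sum is $s<d$. If $K\ge2$, then by (6) it equals $Ks-(K^2-2)$, which is less than $2d$ because $s<K+(2d-2)/K$.

*(iii) Lower bounds for $\Delta_k$.* Put $R_u=\max\{|u|,|u'|\}$, and define $R_w$ likewise. For $k\ge1$,

$$\Delta_k\ge cR_u^{k-1}|u-u'|,\qquad \Delta_{-k}\ge cR_w^{k-1}|w-w'|. \tag{9}$$

To see this, suppose $a=|u|\ge b=|u'|$, and put $t=\langle u,u'\rangle$. Since $u$ and $u'$ share an orthant, $0\le t\le ab$. The quantity $\Delta_k$ is comparable to $|u^{\otimes k}-u'^{\otimes k}|$, and

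$$|u^{\otimes k}-u'^{\otimes k}|^2=(a^k-b^k)^2+2\big((ab)^k-t^k\big).$$

If $b\ge a/2$, this is at least $(a/2)^{2k-2}|u-u'|^2$. If $b<a/2$, it is at least $a^{2k}/4$, while $|u-u'|\le2a$. This proves (9), the argument for $w$ being the same.

Next, $\Delta_0$ is comparable to $|u\otimes w-u'\otimes w'|$. Projecting the first factor orthogonally to $u'$, and then to $u$, gives $\Delta_0\ge cR_w|u\wedge u'|/R_u$. The same holds with $u$ and $w$ exchanged. Multiplying,

$$\Delta_0^2\ge c\,|u\wedge u'|\,|w\wedge w'|. \tag{10}$$

Also $|u\wedge u'|=R_u|u-u'|\sin\vartheta$, where $\vartheta$ is the angle between $u-u'$ and the longer of $u,u'$.

*(iv) Integration.* Weight zero occurs at most once in (7). By (7), (9) and (10), the left side of (2) is at most $c\,l^sI^2$, where

$$I=\iint_{|u|,|u'|\le1}R_u^{-\beta}\,|u-u'|^{-s/2}(\sin\vartheta)^{-1/2}\,du\,du',\qquad \beta=\tfrac12\sum_j\theta_j(o_j-1).$$

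By symmetry, restrict to $|u|\ge|u'|$, and use polar coordinates for $u$ and for $u-u'$. The angular integral converges because $n\ge2$. The radial integral is at most

$$\int_0^1R^{\,n-1-\beta}\int_0^{2R}\rho^{\,n-1-s/2}\,d\rho\,dR.$$

It converges when $s<2n$ and $\beta+s/2<2n$. The first inequality is $s<d$, and the second is (8). Thus (2) holds, and Lemma 2 completes the proof. ∎

#### 2.2.3 Saturation at 1 in any dimension

**Theorem 3.** For every $d\ge3$ there is a smooth ergodic flow $\Phi$ on a closed $d$-dimensional manifold, preserving a normalised volume $\mu$, with the following properties.

(a) Its entropy can be chosen to be positive, or to be zero.

(b) For all but countably many $\tau>0$, the map $T=\Phi_\tau$ is ergodic and has exactly one periodic point.

(c) For every $\tau>0$, every $m$ and every Lipschitz observable, $\overline D(\mu_{h,m})\le1$, although $D(\mu)=d$.

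(d) For almost every observable, $D(\mu_{h,m})=1$ for all $\tau$ and $m$.

*Proof.* Let $f$ be a hyperbolic automorphism of determinant 1, or an ergodic translation, of the torus $\Sigma$ of dimension $d-1$. Start with its suspension flow.

Away from the section $\Sigma$, choose a flow box with coordinates $(z,y)\in\mathbb R\times\mathbb R^{d-1}$, in which volume is Lebesgue measure and the vector field is $\partial_z$. Take $\delta$ so small that the box contains the cylinder $|z|,|y|\le\delta$.

Let $G:[0,\infty)\to[0,1]$ be smooth, non-decreasing and positive away from 0. Require that it vanish to infinite order at 0 and equal 1 on $[\delta^2,\infty)$. With $G$ and its derivatives evaluated at $z^2+|y|^2$, replace $\partial_z$ in the box by

$$X=\Big(G+\frac{2|y|^2G'}{d-1}\Big)\partial_z-\frac{2zG'}{d-1}\sum_iy_i\partial_{y_i}.$$

This field is smooth, and equals $\partial_z$ where $z^2+|y|^2\ge\delta^2$. Its two parts have divergences

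$$\pm\Big(2zG'+\frac{4z|y|^2G''}{d-1}\Big),$$

so its flow $\Phi$ preserves volume. Its $z$-component is positive except at the origin, which is the only equilibrium.

Direct differentiation shows that $|y|^{d-1}G$ and $y/|y|$ are constant along orbits. An orbit in the cylinder with $y\ne0$ therefore stays away from the origin and crosses the cylinder in finite time. Since $G=1$ at both ends, it enters and leaves with the same value of $y$.

Consequently the first return map to $\Sigma$ is still $f$, except at one point. Up to a null set, $\Phi$ is a special flow over $f$. Its roof function is integrable because the total volume is finite. Hence $\Phi$ is ergodic. By Abramov's formula [19], its entropy is that of $f$ divided by the mean of the roof function. This proves (a).

The closed orbits of $\Phi$ come from periodic orbits of $f$, so there are at most countably many. If $\tau$ is incommensurable with all their periods, the origin is the only periodic point of $\Phi_\tau$. Also, $\Phi_\tau$ is ergodic unless $\Phi$ has a non-zero eigenfrequency in $(2\pi/\tau)\mathbb Z$, and there are at most countably many eigenfrequencies. This proves (b).

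For every $K\geq 2$, we have $|X(x)|=O(|x|^K)$ near the origin. Hence $|\Phi_{j\tau}x-x|=O(r^K)$ for $|x|<r$ and $j<m$. On this ball,

$$\phi_h(x)=h(x)(1,\dots,1)+O(r^K).$$

The ball has mass $c\,r^d$, and its image is covered by $O(r^{-K})$ sets of diameter less than $r^K$. Lemma 1(a) gives $\overline D(\mu_{h,m})\le1+2d/K$. Letting $K\to\infty$ proves (c).

Theorem 1 with $m=1$ has no condition to check, and gives $D(\mu_{h,1})=1$ for almost every $h$. The measure $\mu_{h,1}$ is a coordinate projection of every $\mu_{h,m}$. Lemma 1(b) and (c) above now give (d). ∎

#### 2.2.4 Consequences for the total ozone series

Monthly ozone is driven by the annual cycle. To model this, take the state space $M_0\times\mathbb Z_{12}$ and the monthly map

$$F(z,i)=(F_i(z),\,i+1),$$

where the $F_i$ are smooth local diffeomorphisms of $M_0$. A delay of $\tau$ months corresponds to $T=F^\tau$. Observables may depend on the month as well as on $z$.

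**Corollary.** Put $k=12/\gcd(\tau,12)$. For every such system, every probability measure $\mu$, almost every observable and every $m\ge k$,

$$\min\{k,\underline D(\mu)\}\le\underline D(\mu_{h,m})\le\underline D(\mu).$$

In particular, a value of $\underline D(\mu_{h,m})$ below $k$ equals $\underline D(\mu)$. The threshold is sharp: there are such systems, with invariant volume of arbitrarily large dimension, for which $\overline D(\mu_{h,m})\le k$ for every $m$ and every Lipschitz observable.

*Proof.* Every period of $T$ is a multiple of $k$. The hypotheses of Theorem 1 at embedding dimension $k$ therefore hold vacuously. Projecting onto the first $k$ coordinates and applying Lemma 1(b) gives the inequalities.

For sharpness, take $F(z,i)=(\Phi_1z,i+1)$, with $\Phi$ from Theorem 3 and the product measure. In one fixed month, the ball of radius $r$ about the equilibrium is mapped to within $O(r^K)$ of the space of $k$-periodic vectors. This space has dimension at most $k$. Lemma 1(a) gives $\overline D(\mu_{h,m})\le k+2d/K$ for every $K$. ∎

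These results bear on the inferences of [2] as follows.

1. **Chaos does not follow from saturation at 1.** The flows of positive and of zero entropy in Theorem 3 give identical exponents. In the seasonal model, an irrational rotation of a circle also gives the value 1.
2. **A single variable does not follow without further assumptions.** By Theorem 3, the true dimension can be any $d\ge3$.
3. **Seasonal forcing supplies such an assumption.** For the delay $\tau=4$ used in [2], the threshold is $k=3$, so a limiting exponent of 1 would be the true dimension. A delay coprime to 12 raises the threshold to 12.
4. **The reported onset cannot be the limiting behaviour.** If $\underline D(\mu_{h,m})=1$ for some $m$, then $\underline D(\mu)\ge1$. For almost every observable the exponent is then already 1 at $m=1$. Within these models, saturation at 1 that begins only at $m=17$ must come from the finite record, the finite range of $l$, or an exceptional observable. Delayed onset from short records is discussed in [8].

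## 3 Conclusion

For smooth systems with countably many short periodic orbits, the correlation dimension method gives the correct exponent for every measure exactly when $(H_m)$ holds. Without that condition, an unlimited noise-free record can saturate near $2\sqrt{2d}$, or at 1, when the true dimension is $d$. Seasonal forcing protects saturation values below $12/\gcd(\tau,12)$, and this threshold cannot be raised.

These theorems concern the limit of long records and small distances. They do not estimate the dimension of the Arosa series, and they do not show that the mechanism found here acts in its 480 values. It remains to find the exact criterion when only invariant measures are admitted, and when there are uncountably many short periodic orbits.

## References

1. P. Grassberger and I. Procaccia, Measuring the strangeness of strange attractors, *Physica D* 9 (1983), 189.
2. G. Bandyopadhyay and S. Chattopadhyay, A probe into the chaotic nature of total ozone time series by Correlation Dimension method, arXiv:nlin/0609015.
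3. J. Theiler, Spurious dimension from correlation algorithms applied to limited time-series data, *Phys. Rev. A* 34 (1986), 2427.
4. A. R. Osborne and A. Provenzale, Finite correlation dimension for stochastic systems with power-law spectra, *Physica D* 35 (1989), 357.
5. J.-P. Eckmann and D. Ruelle, Fundamental limitations for estimating dimensions and Lyapunov exponents in dynamical systems, *Physica D* 56 (1992), 185.
6. F. Takens, Detecting strange attractors in turbulence, *Lecture Notes in Math.* 898 (1981), 366.
7. T. Sauer, J. A. Yorke and M. Casdagli, Embedology, *J. Stat. Phys.* 65 (1991), 579.
8. M. Ding, C. Grebogi, E. Ott, T. Sauer and J. A. Yorke, Plateau onset for correlation dimension: when does it occur?, *Phys. Rev. Lett.* 70 (1993), 3872.
9. T. Sauer and J. A. Yorke, Are the dimensions of a set and its image equal under typical smooth functions?, *Ergodic Theory Dynam. Systems* 17 (1997), 941.
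10. K. Barański, Y. Gutman and A. Śpiewak, Predicting dynamical systems with too few time-delay measurements: error estimates, arXiv:2401.15712.
11. A. Śpiewak, On the regularity of time-delayed embeddings with self-intersections, arXiv:2505.06712.
12. E. Ott, W. D. Withers and J. A. Yorke, Is the dimension of chaotic attractors invariant under coordinate changes?, *J. Stat. Phys.* 36 (1984), 687.
13. R. Kaufman, On Hausdorff dimension of projections, *Mathematika* 15 (1968), 153.
14. B. Solomyak, Measure and dimension for some fractal families, *Math. Proc. Cambridge Philos. Soc.* 124 (1998), 531.
15. M. L. J. Hautus, Controllability and observability conditions of linear autonomous systems, *Indag. Math.* 31 (1969), 443.
16. A. Katok, Bernoulli diffeomorphisms on surfaces, *Ann. of Math.* 110 (1979), 529.
17. Ya. B. Pesin, On rigorous mathematical definitions of correlation dimension and generalized spectrum for dimensions, *J. Stat. Phys.* 71 (1993), 529.
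18. B. R. Hunt, T. Sauer and J. A. Yorke, Prevalence: a translation-invariant "almost every" on infinite-dimensional spaces, *Bull. Amer. Math. Soc.* 27 (1992), 217.
19. L. M. Abramov, On the entropy of a flow, *Dokl. Akad. Nauk SSSR* 128 (1959), 873.

**Table 01.** Exact saturation values given by Theorem 2

| True dimension $d$ | Saturation value $\min\{d,P_d\}$ |
|---:|---:|
| 6 | 6 |
| 8 | 7.5 |
| 20 | 37/3 |
| 50 | 19.8 |
| 200 | 39.9 |
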